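# Minimal supersymmetry breaking for nonreciprocal flows: an exact prescription and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The annealed complexity of mean-field landscapes was recently expressed through five order parameters, on the hypothesis that supersymmetry breaks in a minimal way. We prove this prescription for Gaussian random fields with single-site confinement. We extend it to flows with no potential, any number of species, and partially correlated reciprocal couplings. The symmetry-breaking order parameter splits into left and right parts, so that each species needs six parameters. The complexity is the largest value of an explicit action among the real saddle points that obey a stability condition. The main step is a finite-size inequality that allows the regulator of the determinant to be removed after the thermodynamic limit. A special case proves the formula recently derived with replicas for partially symmetric neural networks. We also compute the annealed complexity of the negative-margin perceptron. There the prescription fails in an open region, because energy condenses on a vanishing fraction of the patterns.

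## 1 Introduction

The equilibria of a random flow $\dot{\boldsymbol x}=-\boldsymbol F(\boldsymbol x)$ in $N$ dimensions can be exponentially numerous. Their mean number is given by the Kac–Rice formula

$$
\mathbb E\,\mathcal N=\int d\boldsymbol x\;p_{\boldsymbol x}\;\mathbb E\big[\,|\det A|\;\big|\;\boldsymbol F(\boldsymbol x)=0\big],\qquad A=\partial\boldsymbol F(\boldsymbol x), \tag{1}
$$

where $p_{\boldsymbol x}$ is the density of $\boldsymbol F(\boldsymbol x)$ at zero. The growth rate of (1) is the annealed complexity. The hard part of computing it is the absolute value, which is usually replaced by

$$
\det\nolimits_\epsilon A=\sqrt{\det(A^TA+\epsilon^2)} . \tag{2}
$$

For gradient flows, Kent-Dobias [1], building on Fyodorov [2], wrote the regularized count as a superspace integral in which $\epsilon$ breaks supersymmetry along one direction. Positing that nothing else breaks, he reduced the complexity to a saddle point in five order parameters. That work does not prove the reduction, and it leaves two further problems open. One is the prescription for flows without a potential. The other is a regime of the perceptron in which the action diverges.

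Without a potential, exact counts were first obtained for models whose Jacobian has the same statistics at every point [3]. Heterogeneous relaxation rates [4] and neural networks with independent couplings [5] were then treated by assuming that the determinant self-averages. Takeuchi, Takahashi and Kabashima [6] recently used this assumption, together with replicas, for a single population with partially symmetric couplings.

Rigorous results with a position-dependent Jacobian are narrower. For gradient flows they include determinant asymptotics [7] and variational formulas for generalized linear models [8, 9] and for a pure $p$-spin model in a single-site potential [10]. Without a potential, the closest result is that of Touboul [11]. He treats one population with independent couplings, away from the origin, and his determinant estimate uses that independence.

Here we prove a finite-dimensional formula that allows reciprocal correlations, several species, nonlinear random fields and random inputs, and that includes gradient flows (Theorem 1). It comes with a rule for choosing among saddle points. We then show that the perceptron's divergence marks a phase transition of the annealed count, and we give the complexity on both sides of it (Theorem 2). Our overall strategy, which combines concentration of the determinant with large deviations of the coordinates, follows [7, 8, 10].

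Section 2 states and proves the prescription. Section 3 applies it to neural networks and the Sherrington–Kirkpatrick model, and then treats the perceptron. Section 4 lists what remains open. The Appendix contains the random matrix estimates.

## 2 Symmetry breaking in counts of equilibria

### 2.1 Nonreciprocal Gaussian flows

Divide the sites into $K$ species, with $\rho_sN$ sites in species $s$. Write $s(i)$ for the species of site $i$, and $\boldsymbol x^s$ for $\boldsymbol x$ with the other species set to zero. The coordinates of species $s$ range over a bounded open interval $\Omega_s$. Equilibria are the solutions of

$$
u_{s(i)}(x_i)=f_i(\boldsymbol x),\qquad i=1,\dots,N. \tag{3}
$$

Each $u_s$ is smooth, has finitely many intervals of monotonicity, and satisfies $|u_s|\to\infty$ at both ends of $\Omega_s$. Hence $\int(1+|u_s'|)e^{-cu_s^2}dx<\infty$ for every $c>0$.

The field $\boldsymbol f$ is smooth and Gaussian. Define the overlaps $q_s(\boldsymbol x,\boldsymbol y)=\boldsymbol x^s\cdot\boldsymbol y^s/N$ and $q(\boldsymbol x)=q(\boldsymbol x,\boldsymbol x)$. For $i$ in species $s$ and $j$ in species $t$,

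$$
\mathbb Ef_i(\boldsymbol x)=\gamma_s(q(\boldsymbol x))\,x_i,\qquad
\operatorname{Cov}\big(f_i(\boldsymbol x),f_j(\boldsymbol y)\big)=\delta_{ij}\Gamma_s(q(\boldsymbol x,\boldsymbol y))+T_{st}(q(\boldsymbol x,\boldsymbol y))\frac{y_ix_j}N . \tag{4}
$$

The functions $\gamma$, $\Gamma$ and $T$ are smooth and independent of $N$, and $T$ is symmetric. Set $S_{st}=\partial\Gamma_s/\partial q_t$. The matrix $S$ gives the variances of the Jacobian and $T$ gives its reciprocal correlations. Gradient fields have $T=S$.

We assume one nondegeneracy condition. For some $\delta>0$, however small,

$$
\boldsymbol f(\boldsymbol x)=\delta\,G\boldsymbol x/\sqrt N+\tilde{\boldsymbol f}(\boldsymbol x), \tag{5}
$$

with $\tilde{\boldsymbol f}$ Gaussian and independent of $G$. Either $G$ has independent standard normal entries, or $\boldsymbol f$ is a gradient and $G$ is a GOE matrix with unit off-diagonal variance. In both cases $S_{st}\ge\delta^2$.

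Let $\mathcal Q=\prod_s(\rho_s\inf_{\Omega_s}x^2,\ \rho_s\sup_{\Omega_s}x^2)$. For $B\subset\overline{\mathcal Q}$, let $\mathcal N(B)$ count the equilibria with $q(\boldsymbol x)\in B$, each with weight $\exp\sum_ib_{s(i)}(x_i)$. The biases $b_s$ are bounded and continuous, and $b=0$ gives the plain count.

### 2.2 The action and its saddle points

Each species has six real order parameters, $q_s,\Theta_s,\Pi_s,\Phi_s,\Psi_s^+,\Psi_s^-$, named after their counterparts in [1]. With $\gamma,\Gamma,S,T$ evaluated at $q$, define

$$
v=\gamma+T\Pi,\qquad w=\gamma+T\Phi,\qquad p=S\Psi^-,\qquad m=S^T\Psi^+, \tag{6}
$$

$$
\Delta_s(x)=(u_s'(x)-w_s)^2+p_sm_s,\qquad
\omega_s(x)=\frac{1}{\sqrt{2\pi\Gamma_s}}\exp\Big[b_s(x)-\frac{(u_s(x)-v_sx)^2}{2\Gamma_s}+\frac{\Theta_sx^2}2\Big]. \tag{7}
$$

The action is

$$
\boxed{\;\mathcal S=\tfrac12\big(\Phi\cdot T\Phi-\Pi\cdot T\Pi-\Psi^+\!\cdot S\Psi^--\Theta\cdot q\big)+\sum_s\rho_s\log Z_s,\qquad Z_s=\int_{\Omega_s}\sqrt{\Delta_s}\,\omega_s\,dx.\;} \tag{8}
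$$

Let $\langle\cdot\rangle_s$ denote integration against $\rho_s\sqrt{\Delta_s}\,\omega_s\,dx/Z_s$, a measure of mass $\rho_s$. The saddle-point equations at fixed $q$ are

$$
q_s=\langle x^2\rangle_s,\qquad \Gamma_s\Pi_s=\langle x(u_s-v_sx)\rangle_s, \tag{9}
$$

$$
\Phi_s=\Big\langle\frac{u_s'-w_s}{\Delta_s}\Big\rangle_s,\qquad\Psi_s^+=\chi_sm_s,\qquad\Psi^-_s=\chi_sp_s,\qquad\text{where }\chi_s=\Big\langle\frac1{\Delta_s}\Big\rangle_s. \tag{10}
$$

With $\partial_t=\partial/\partial q_t$, stationarity in $q$ adds

$$
\Theta_t=\sum_s\frac{S_{st}}{\Gamma_s^2}\big\langle(u_s-v_sx)^2-\Gamma_s\big\rangle_s+2\,\partial_t\gamma\cdot(\Pi-\Phi)+\Pi\cdot\partial_tT\,\Pi-\Phi\cdot\partial_tT\,\Phi+\Psi^+\!\cdot\partial_tS\,\Psi^-. \tag{11}
$$

Call a solution of (9)–(10) **stable** if $\Psi^\pm\ge0$, every $\chi_s$ is finite, and the matrix $(S_{st}\chi_t)$ has spectral radius at most one. This generalizes Plefka's condition [12], and does not refer to dynamical stability of the equilibria. If $\Psi^\pm>0$ the condition is automatic, because $p$ is then a positive eigenvector with eigenvalue one.

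**Theorem 1.** *For each $q\in\mathcal Q$ there are stable solutions, and $\mathcal S$ attains a maximum $\Sigma(q)$ among them. Set $\Sigma=-\infty$ on $\partial\mathcal Q$. For every Borel set $B\subset\overline{\mathcal Q}$ whose closure avoids $q=0$,*

$$
\sup_{B^\circ}\Sigma\le\liminf_{N\to\infty}\frac1N\log\mathbb E\mathcal N(B)\le\limsup_{N\to\infty}\frac1N\log\mathbb E\mathcal N(B)\le\sup_{\overline B}\Sigma . \tag{12}
$$

*The restriction on $B$ is unnecessary if every $\Gamma_s(0)>0$. If $q\in\mathcal Q$ is a local maximum of $\Sigma$, the maximizing solution can be chosen to satisfy (11) as well. If $S$ is a symmetric matrix throughout $\mathcal Q$, it can be chosen with $\Psi^+=\Psi^-$.*

In particular, with random inputs of any positive variance, the total complexity is the largest value of $\mathcal S$ among the stable solutions of (9)–(11).

The proof occupies Sections 2.3–2.6. The constants $C$ and $c$ there never depend on $N$.

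### 2.3 Removing the regulator

Weak Gaussian noise is known to regularize determinants [13]. We need a quantitative form of this effect that holds for every mean matrix.

**Lemma 1.** *Let $A=A_0+\delta G/\sqrt N$ be an $n\times n$ matrix with $n\le N$ and $A_0$ deterministic. Suppose that $G$ has independent standard normal entries, or that $A_0$ is symmetric and $G$ is GOE. Then*

$$
\mathbb E|\det A|\le\mathbb E\det\nolimits_\epsilon A\le\exp\Big[\tfrac52N(5\epsilon/\delta)^{2/5}\Big]\,\mathbb E|\det A| . \tag{13}
$$

*Proof.* The first inequality is immediate. For the second, let $A^{IJ}$ be $A$ with rows $I$ and columns $J$ deleted. The Cauchy–Binet formula gives $\det(A^TA+\epsilon^2)=\sum_{|I|=|J|}\epsilon^{2|I|}(\det A^{IJ})^2$. Therefore

$$
\det\nolimits_\epsilon A\le\sum_{|I|=|J|}\epsilon^{|I|}\,|\det A^{IJ}| .
$$

In the symmetric case, expanding $\det_\epsilon A=|\det(A+i\epsilon)|$ gives the same bound with only the terms $I=J$.

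Fix a term with $|I|=k\ge1$, and condition on the entries of $G$ outside the block $I\times J$. If $A^{IJ}$ is invertible, the Schur complement formula gives

$$
|\det A|=|\det A^{IJ}|\,(\delta/\sqrt N)^k\,|P|,\qquad P=\det(G_{IJ}+\text{a fixed matrix}).
$$

The polynomial $P$ has degree $k$ in independent Gaussians. Hypercontractivity [14] gives $\|P\|_4\le3^{k/2}\|P\|_2$, and Hölder's inequality turns this into $\|P\|_1\ge3^{-k}\|P\|_2$.

By orthogonality of Hermite polynomials, $\|P\|_2^2$ is at least the sum of the squared coefficients of the monomials containing $k$ distinct variables. Every permutation without 2-cycles contributes such a monomial. Permutations that contribute the same monomial differ by reversing cycles, so they have the same sign. The mean number of 2-cycles in a uniform permutation is at most $1/2$, so at least $k!/2$ permutations have none. Thus $\|P\|_1\ge3^{-k}\sqrt{k!/2}\ge5^{-k}\sqrt{k!}$, and

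$$
\mathbb E|\det A^{IJ}|\le\frac{(5\sqrt N/\delta)^k}{\sqrt{k!}}\;\mathbb E|\det A| . \tag{14}
$$

There are at most $(N^k/k!)^2$ terms of size $k$. With $y=N(5\epsilon/\delta)^{2/5}$, their sum is bounded by $\mathbb E|\det A|$ times $\sum_k(y^k/k!)^{5/2}\le e^{5y/2}$. ∎

### 2.4 The Kac–Rice integrand

Formula (1) holds, with our weights, wherever the Gaussian vector $\boldsymbol f(\boldsymbol x)$ is nondegenerate ([15], Theorem 6.2 and Proposition 6.5). Its covariance is

$$
\mathsf C=\operatorname{diag}(\Gamma_{s(i)})+\frac1N\sum_{st}T_{st}\,\boldsymbol x^s(\boldsymbol x^t)^T .
$$

By (5), $\mathsf C\succeq\delta^2\sum_sq_s$. Hence $\mathsf C$ and $\mathsf C^{-1}$ are uniformly bounded for $q\in\overline B$, under either hypothesis of the theorem.

From now on, $\langle\cdot\rangle_s$ denotes integration against whichever measures $\nu_s$ of mass $\rho_s$ are under discussion. A configuration $\boldsymbol x$ has the empirical measures $\nu_s=N^{-1}\sum_{s(i)=s}\delta_{x_i}$.

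**The density.** Put $\Pi_s=\boldsymbol x^s\cdot\mathsf C^{-1}(\boldsymbol u-\gamma\boldsymbol x)/N$. The entries of $\mathsf C^{-1}(\boldsymbol u-\gamma\boldsymbol x)$ are then $(u_s(x_i)-v_sx_i)/\Gamma_s$. It follows that $\Pi$ solves the second equation in (9), and that

$$
\frac1N\log p_{\boldsymbol x}=-\sum_s\Big\langle\frac12\log2\pi\Gamma_s+\frac{(u_s-v_sx)^2}{2\Gamma_s}\Big\rangle_s-\frac12\Pi\cdot T\Pi+O(1/N). \tag{15}
$$

The equation for $\Pi$ is linear. Its determinant is that of $\mathsf C$ restricted to the span of the $\boldsymbol x^s$, which is bounded below. For any $\nu$ it therefore determines $\Pi$ as a smooth function of $q$ and the $\langle xu_s\rangle_s$. The explicit terms in (15) are stationary in $\Pi$.

**The Jacobian.** Differentiating (4) gives

$$
\operatorname{Cov}(\partial_kf_i,\partial_lf_j)=\frac1N\big(S_{s(i)s(k)}\delta_{ij}\delta_{kl}+T_{s(i)s(k)}\delta_{il}\delta_{jk}\big)+\cdots . \tag{16}
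$$

Every omitted term contains a component of $\boldsymbol x$ in a free index, with a coefficient that depends on that index only through its species. The same is true of every term of $\operatorname{Cov}(\partial_kf_i,f_j)$, in the index $i$ or $k$. These terms vanish when $\partial\boldsymbol f$ is compressed to the orthogonal complement of the vectors $\boldsymbol x^s$.

The compressed matrix is therefore independent of $\boldsymbol f(\boldsymbol x)$. Its covariance is given by the displayed part of (16), whose positivity implies $T_{st}^2\le S_{st}S_{ts}$. Conditionally on (3) we can thus write

$$
A=\operatorname{diag}\big(u'_{s(i)}(x_i)-\gamma_{s(i)}\big)-J+R,\qquad\operatorname{rank}R\le5K, \tag{17}
$$

where $J$ is centered Gaussian with exactly the displayed covariance. By Gaussian regression, each moment of $\|R\|$ is bounded by a polynomial in $N$ and $|\boldsymbol u|$.

Low rank terms have little effect on (2). Indeed $(\det_\epsilon A)^2$ is the determinant of $\begin{pmatrix}\epsilon&A\\-A^T&\epsilon\end{pmatrix}$, whose inverse has norm at most $1/\epsilon$. For any $A$ and $R$ this gives

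$$
\big|\log\det\nolimits_\epsilon(A+R)-\log\det\nolimits_\epsilon A\big|\le\operatorname{rank}R\cdot\log(1+\|R\|/\epsilon). \tag{18}
$$

To evaluate the main term, consider (10) for a given $\nu$, with sources $a_s\in\mathbb R$ and $e_s^\pm>0$:

$$
w=a+T\Phi,\qquad p=e^++S\Psi^-,\qquad m=e^-+S^T\Psi^+ . \tag{19}
$$

This is a matrix Dyson equation. Define

$$
\Lambda=\frac12\big(\Phi\cdot T\Phi-\Psi^+\!\cdot S\Psi^-\big)+\frac12\sum_s\Big\langle\log\frac{\Delta_s}{1+u_s'^2}\Big\rangle_s . \tag{20}
$$

**Lemma 2.** *(i) Equations (10) and (19) have a unique solution with $\Psi^\pm\ge0$. On this solution, $\Lambda$ is bounded uniformly in $\nu$ and is jointly continuous in the parameters and in $\nu$, for the weak topology. Its derivatives in the parameters, and along segments in $\nu$, may be taken at fixed $\Phi$ and $\Psi^\pm$. In particular $\Lambda$ increases with $e^\pm$.*

*(ii) Write $\Lambda_\epsilon(\nu)$ for its value at $a=\gamma$, $e^\pm=\epsilon$. Uniformly in $\boldsymbol x$, the variable $\log\det_\epsilon(A-R)$ has Gaussian tails on the scale $C/\epsilon$, and its mean is $Y+o(N)$, where*

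$$
Y=\frac12\sum_i\log\big(1+u'_{s(i)}(x_i)^2\big)+N\Lambda_\epsilon(\nu). \tag{21}
$$

The proof is in the Appendix. Combining the lemma with (18) and the Cauchy–Schwarz inequality bounds the conditional mean of $\det_\epsilon A$ by $(1+|\boldsymbol u|^2)^Ce^{Y+o(N)}$. When $|\boldsymbol u|^2=O(N)$, we also have $\det_\epsilon A\ge e^{Y-o(N)}$ with conditional probability tending to one.

### 2.5 The saddle point approximation

For $\nu_s=\rho_sn_s(x)\,dx$, with $q$ and $\Pi$ determined by (9), define

$$
\mathcal F_\epsilon(\nu)=\sum_s\Big\langle\log\frac{\sqrt{1+u_s'^2}\;\omega_s^0}{n_s}\Big\rangle_s-\frac12\Pi\cdot T\Pi+\Lambda_\epsilon(\nu),\qquad
\Sigma_\epsilon(q)=\sup_{q(\nu)=q}\mathcal F_\epsilon(\nu). \tag{22}
$$

Here $\omega^0_s$ is $\omega_s$ at $\Theta=0$. For singular measures, $\mathcal F_\epsilon=-\infty$.

**Upper bound.** Take probability densities $\mu_s\propto\sqrt{1+u_s'^2}\,e^{-c_0u_s^2}$, with $c_0=1/(4\sup\|\mathsf C\|)$, and write

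$$
\mathcal F_\epsilon=\mathcal E-\sum_s\rho_s\operatorname{KL}(n_s\|\mu_s).
$$

The quadratic form in (15) is that of $\mathsf C^{-1}$. For a general $\nu$ it is the form of the corresponding operator on $L^2(\nu)$, which has the same eigenvalues. Hence

$$
\mathcal E\le C-\frac{c_0}2\sum_s\langle u_s^2\rangle_s .
$$

On sets where the $\langle u_s^2\rangle_s$ are bounded, the $\langle xu_s\rangle_s$ are weakly continuous. The $\langle u_s^2\rangle_s$ are lower semicontinuous and enter $\mathcal E$ with negative coefficients. So $\mathcal E$ is upper semicontinuous and bounded above, and $\mathcal F_\epsilon$ has compact superlevel sets. The supremum in (22) is attained, and $\Sigma_\epsilon$ is upper semicontinuous.

By Section 2.4, $\mathbb E\mathcal N(B)$ is at most $e^{o(N)}$ times the mean of $(1+|\boldsymbol u|^2)^Ce^{N\mathcal E}\mathbf 1_{q\in B}$ over independent $x_i\sim\mu_{s(i)}$. The bound on $\mathcal E$ makes the polynomial factor negligible. Sanov's theorem and the upper bound in Varadhan's lemma [16] give

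$$
\limsup\frac1N\log\mathbb E\mathcal N(B)\le\max_{\overline B}\Sigma_\epsilon . \tag{23}
$$

On $\partial\mathcal Q$ no absolutely continuous $\nu$ is available, so $\Sigma_\epsilon=-\infty$ there. In $\mathcal Q$ it is finite.

**The maximizer.** Let $\nu$ attain $\Sigma_\epsilon(q)$ for some $q\in\mathcal Q$. Move along the segment towards any $\nu'$ with the same $q$ and finite $\mathcal F_\epsilon$. The relative entropy is convex, and the derivative of $\mathcal E$ can be taken at fixed $\Pi,\Phi,\Psi^\pm$. It follows that $\nu$ also maximizes

$$
\nu'\mapsto\sum_s\big\langle\log(\sqrt{\Delta_s}\,\omega^0_s/n'_s)\big\rangle_s
$$

at fixed $q$, with $\Delta_s$ and $\omega_s^0$ frozen at their values for $\nu$. By Gibbs' variational principle, the unique maximizer is $n_s=\sqrt{\Delta_s}\,\omega_s/Z_s$, with $\Theta_s$ chosen to match $q_s$.

We have thus obtained a solution of (9)–(10) in which $\epsilon$ is added to $p$ and $m$. Substitution in (22) shows that its action (8) equals $\Sigma_\epsilon(q)$.

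**Lower bound.** Take this maximizer at some $q\in B^\circ\cap\mathcal Q$. Its densities are continuous and positive. Restrict them to large compact intervals and renormalize. This changes $q$ and $\mathcal F_\epsilon$ by arbitrarily little.

Conditioning on (3) removes the noise from $A$ in the direction $\boldsymbol e=\boldsymbol x/|\boldsymbol x|$, so Lemma 1 cannot be applied to $A$ directly. We treat that direction separately. Let $\lambda=\boldsymbol e\cdot A\boldsymbol e$. By (4), the covariance of $\boldsymbol x\cdot(\partial\boldsymbol f)\boldsymbol x$ with $f_j$ is $x_j$ times a function of $q$ and $s(j)$. The conditional mean of $\lambda$ therefore has the form

$$
\bar\lambda=\frac{\sum_s\langle x^2u_s'\rangle_s-h(q,\Pi)}{\sum_sq_s},
$$

with $h$ continuous.

We may assume that $\bar\lambda\neq0$ at $\nu$. The function $x^2u_1'$ is not a linear combination of $1$, $x^2$ and $xu_1$, because every solution of such a linear differential equation stays bounded at a nonzero endpoint of $\Omega_1$. The same is then true on a sufficiently large compact subinterval. So an arbitrarily small bounded perturbation of $n_1$ changes $\langle x^2u_1'\rangle_1$ while preserving the normalization, $q$ and $\Pi$.

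Now sample the $x_i$ independently from these densities. With probability tending to one, $q(\boldsymbol x)\in B$ and $|\bar\lambda|\ge\lambda_0$ for a fixed $\lambda_0>0$. Fix such an $\boldsymbol x$. The Schur complement formula gives $\det A=\lambda\det\tilde A$, where $\tilde A$ is the restriction to $\boldsymbol e^\perp$ of

$$
A-A\boldsymbol e\,\boldsymbol e^TA/\lambda .
$$

The compression of $G$ to $\boldsymbol e^\perp$ is independent of $(G\boldsymbol e,G^T\boldsymbol e,\tilde{\boldsymbol f})$. These variables determine $\boldsymbol f(\boldsymbol x)$, $A\boldsymbol e$ and $A^T\boldsymbol e$. Conditionally on them, Lemma 1 applies to $\tilde A$.

The event $\{|\lambda|\ge\lambda_0,\ |A\boldsymbol e|+|A^T\boldsymbol e|\le N\}$ depends only on those variables. Given (3), it has probability at least $\frac12-o(1)$, since $\lambda$ is Gaussian. On this event, (18) shows that $\det_\epsilon\tilde A$ and $\det_\epsilon A$ differ by a factor polynomial in $N$. Therefore

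$$
\mathbb E\big[|\det A|\;\big|\;\boldsymbol f(\boldsymbol x)=\boldsymbol u(\boldsymbol x)\big]\ge\exp\big[Y-C_\delta N\epsilon^{2/5}-o(N)\big],\qquad C_\delta=\tfrac52(5/\delta)^{2/5}.
$$

Insert this bound and (15) in (1), and divide and multiply by the sampling density $\prod_in_{s(i)}(x_i)$. The law of large numbers gives

$$
\liminf\frac1N\log\mathbb E\mathcal N(B)\ge\Sigma_\epsilon(q)-C_\delta\epsilon^{2/5}. \tag{24}
$$

The functions $\Sigma_\epsilon$ decrease, as $\epsilon\downarrow0$, to a limit $\Sigma_0$. Apply (24) at $\epsilon$ and (23) at a smaller regulator, on balls shrinking to $q$. Upper semicontinuity yields

$$
\Sigma_\epsilon(q)-C_\delta\epsilon^{2/5}\le\Sigma_0(q)\le\Sigma_\epsilon(q). \tag{25}
$$

This proves (12) with $\Sigma_0$ in place of $\Sigma$. It remains to identify the two.

### 2.6 Selection of the saddle point

**Every stable solution is a lower bound.** Take a stable solution and its measure $\nu$. Substitution in (22) gives

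$$
\mathcal F_\epsilon(\nu)=\mathcal S+\Lambda_\epsilon(\nu)-\Lambda_*,
$$

where $\Lambda_*$ is (20) evaluated on the solution. It is finite because the $\chi_s$ are. We show that $\Lambda_*\le\Lambda_\epsilon(\nu)$.

Regard $\chi$ as a diagonal matrix. Then $p=S\chi p$ and $m=S^T\chi m$. By stability and the Perron–Frobenius theorem, there are positive vectors with $S\chi\bar p\le\bar p$ and $S^T\chi\bar m\le\bar m$.

Keeping $\nu$ and $w$ fixed, set $p^\eta=p+\eta\bar p$ and $m^\eta=m+\eta\bar m$ for $\eta>0$. Define $\chi^\eta,\Phi^\eta,\Psi^{\pm,\eta}$ by the right sides of (10). Every $\chi_s$ strictly decreases under this change, so

$$
e^+=p^\eta-S\chi^\eta p^\eta>0,\qquad e^-=m^\eta-S^T\chi^\eta m^\eta>0 .
$$

We have therefore constructed the unique solution of Lemma 2 for these sources and for $a=w-T\Phi^\eta$.

As $\eta\to0$, dominated convergence gives $e^\pm\to0$, $a\to\gamma$ and $\Lambda\to\Lambda_*$. Since $\Lambda$ increases with $e^\pm$ and is continuous in $a$, it follows that $\Lambda_*\le\Lambda_\epsilon(\nu)$. Thus $\mathcal S\le\Sigma_\epsilon(q)$ for every $\epsilon$, and so $\mathcal S\le\Sigma_0(q)$.

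**Some stable solution attains the bound.** Consider the maximizers of Section 2.5 as $\epsilon\to0$. We first show that all their order parameters stay bounded.

Equation (10) gives $p\cdot\Psi^+=m\cdot\Psi^-=\sum_s\chi_sp_sm_s\le1$. Inserting (19) shows that

$$
\sum_s\Psi_s^+=\sum_s\Psi_s^-\le1/\delta .
$$

Since $p=\epsilon+S\chi p$, the spectral radius of $S\chi$ is less than one. Hence $\chi_s\le\delta^{-2}$ and $|\Phi_s|\le\sqrt{\chi_s}\le1/\delta$. For $\epsilon\le1$, the inequalities $\Sigma_0(q)\le\mathcal F_\epsilon\le\mathcal F_1\le C-c\sum_s\langle u_s^2\rangle_s$ bound the $\langle u_s^2\rangle_s$, and with them $\Pi$.

The Cauchy–Schwarz inequality gives $(\int\omega_s)^2\le Z_s^2\chi_s/\rho_s$, so $Z_s\ge c\int\omega_s$. Suppose that $\Theta_s\to+\infty$, and choose $q_s/\rho_s<y_1<y_2<\sup x^2$. The constraint on $q_s$ keeps a fixed positive mass in $\{x^2\le y_1\}$, which implies $Z_s\le Ce^{\Theta_sy_1/2}$. On the other hand $\int\omega_s\ge ce^{\Theta_sy_2/2}$, a contradiction. The case $\Theta_s\to-\infty$ is excluded in the same way. So $\Theta$ is bounded, and the $Z_s$ are bounded away from zero.

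Pass to a subsequence along which all parameters converge. The action and (9) converge by dominated convergence. By Fatou's lemma, the limit has finite $\chi$ and satisfies the spectral radius condition. In particular $\Delta_s>0$ almost everywhere. The equation for $\Phi$ then converges too, because $|u_s'-w_s|/\sqrt{\Delta_s}\le1$.

The limits of $\Psi^+$ and $\Psi^-$ have equal sums. If both vanish, their equations hold trivially. Otherwise $p,m>0$, and their equations follow by dominated convergence. The limit is thus a stable solution with action $\Sigma_0(q)$, which proves $\Sigma_0=\Sigma$.

If $S$ is symmetric, exchanging $\Psi^+$ and $\Psi^-$ preserves the regularized equations. Uniqueness in Lemma 2 makes them equal, and they remain equal in the limit.

**Stationarity in $q$.** Let $q^*$ be a local maximum of $\Sigma$. Maximize $\mathcal F_\epsilon(\nu)-|q(\nu)-q^*|^2$ over measures with $q(\nu)$ in a small closed ball about $q^*$. By (25), a maximizer has $|q-q^*|^2\le C_\delta\epsilon^{2/5}$, so it lies inside the ball for small $\epsilon$.

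The variation of Section 2.5 can now be made without fixing $q$. It gives the same form of density, with $\Theta$ equal to the right side of (11) minus $4(q-q^*)$. The limit $\epsilon\to0$ is taken as before. This completes the proof of Theorem 1. ∎

### 2.7 Interpretation of the order parameters

The Appendix identifies the regularized order parameters with partial traces. Up to vanishing errors,

$$
\Psi_s^+=\frac1N\sum_{s(i)=s}\Big[\frac{\epsilon}{AA^T+\epsilon^2}\Big]_{ii},\qquad
\Psi_s^-=\frac1N\sum_{s(i)=s}\Big[\frac{\epsilon}{A^TA+\epsilon^2}\Big]_{ii}.
$$

They measure the weight on species $s$ of the left and right singular vectors with nearly zero singular value. For a Hessian the two coincide and measure the spectral density at zero, as found in [1]. A similar pair of unknowns appears in the spectral theory of non-Hermitian matrices with a variance profile [17].

Stability strongly restricts solutions with $\Psi^\pm=0$. There $\chi_s\propto\int\omega_s/|u_s'-w_s|\,dx$, which diverges if $u_s'-w_s$ has a zero. Such a solution can therefore be stable only if every effective single-site function $u_s(x)-w_sx$ is strictly monotone.

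## 3 Application to models

### 3.1 Partially symmetric neural networks

Consider $\dot h_i=-h_i+\sum_jJ_{ij}\phi(h_j)+I_i$, with $\phi$ smooth and bounded and $\phi'>0$. The inputs $I_i$ are independent centered Gaussians of variance $\sigma^2\ge0$. The couplings are centered Gaussians with

$$
\mathbb EJ_{ik}J_{jl}=\frac{g^2}N(\delta_{ij}\delta_{kl}+\tau\delta_{il}\delta_{jk}).
$$

In the variables $x=\phi(h)$ this is (3), with $u=\phi^{-1}$, $\Gamma=\sigma^2+g^2q$ and $T=\tau g^2$. Condition (5) holds for $-1<\tau\le1$. Changing back to $h$ in (8) gives

$$
\mathcal S=\frac{g^2}2\big[\tau(\Phi^2-\Pi^2)-\Psi^2\big]-\frac{\Theta q}2+\log\int\frac{dh}{\sqrt{2\pi\Gamma}}\sqrt{(1-\tau g^2\Phi\phi')^2+g^4\Psi^2\phi'^2}\;e^{-\frac{(h-\tau g^2\Pi\phi)^2}{2\Gamma}+\frac{\Theta\phi^2}2}. \tag{26}
$$

At $\sigma=0$ this is the action in Eqs. (11)–(13) of [6]. Theorem 1 proves it for equilibria away from the origin, with no assumption of self-averaging or replica symmetry, and specifies which extremum to take. At $\sigma=\tau=0$ it is the action of Touboul [11], whose theorem also covers non-monotone $\phi$. For $\sigma>0$, Theorem 1 counts all equilibria.

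### 3.2 Several populations

Give the couplings block variances $S_{st}/N$ and reciprocal covariances $T_{st}/N$, with $T_{st}^2<S_{st}S_{ts}$. Allow each population its own $u_s$ and input variance $\sigma_s^2$. Theorem 1 then applies with $\Gamma_s=\sigma_s^2+(Sq)_s$.

The sixth order parameter is needed here. Take two populations with $S_{12}\ne S_{21}$. If $\Psi^+=\Psi^-=\Psi$, then (10) implies $(S-S^T)\Psi=0$, and so $\Psi=0$. Suppose also that $T=0$ and that $u_1'$ has a zero, as it does for a bistable unit. Then $\Psi=0$ is unstable by Section 2.7. For such a network the five-parameter equations have no stable solution at any coupling strength, whereas the six-parameter equations give the exact complexity.

### 3.3 Gradient flows and the Sherrington–Kirkpatrick model

Let $H=\sum_iU_{s(i)}(x_i)-V(\boldsymbol x)$, with $U_s$ bounded and $U_s'=u_s$. Let $V$ be Gaussian with mean $NW(q)$ and covariance $N\xi(q)$, and let $\boldsymbol f=\nabla V$ satisfy (5). Then $\Gamma_s=\partial_s\xi$, $\gamma_s=2\partial_sW$ and $T=S$. Since $S$ is symmetric, five parameters per species suffice. This proves the hypothesis of [1] for this class.

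A bias $e^{-\beta H}$ is easily included. Its single-site part is $b_s=-\beta U_s$. By the Cameron–Martin formula, the factor $e^{\beta V(\boldsymbol x)}$ multiplies the Kac–Rice integrand by $e^{N(\beta W+\beta^2\xi/2)}$ and shifts $V(\boldsymbol y)$ by $\beta N\xi(q(\boldsymbol x,\boldsymbol y))$.

At $\boldsymbol x$, this shift adds $\beta\Gamma_sx_i$ to $f_i$ and a bounded matrix of rank at most $K$ to $A$. It changes $\bar\lambda$ by a function of $q$ alone. The proof at fixed $q$ is therefore unchanged, with

$$
v\to v+\beta\Gamma,\qquad\mathcal S\to\mathcal S+\beta W+\tfrac12\beta^2\xi .
$$

The TAP free energy at temperature $\theta$ has $\xi=q^2/2$, $W=(1-q)^2/4\theta$ and $u=\theta\tanh^{-1}x$. With $v=-\tilde Q_\Pi$ and $w=-\tilde Q_\Phi$, we recover the Sherrington–Kirkpatrick action of [1], which extends that of Bray and Moore [18].

### 3.4 The perceptron

The perceptron lies outside Theorem 1, and its preactivations are unbounded. Take $\boldsymbol x$ on the unit sphere, $\alpha N$ standard Gaussian patterns $\boldsymbol\xi^j$, a margin $\kappa<0$, and

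$$
H=\frac12\sum_jz_j^2,\qquad z_j=\max(\kappa-\boldsymbol\xi^j\cdot\boldsymbol x,\,0).
$$

Describe a stationary point by its number $cN$ of violated constraints, its energy $H=EN$, and its total violation $\sum_jz_j=\ell N$. The radial reaction of [1] is then $\mu=2E+|\kappa|\ell$.

Let $P_\kappa$ be the probability that a standard Gaussian exceeds $\kappa$, and let $\mathsf h$ be the binary entropy in nats. Let $U_c(\mu)=\int\log|t-\mu|\,d\mathrm{MP}_c(t)$. Here $\mathrm{MP}_c$ is the Marchenko–Pastur law with edges $(1\pm\sqrt c)^2$, including its atom at zero when $c<1$.

**Theorem 2.** *Let $0<c<\alpha$, $\ell>0$ and $\ell^2<2Ec$. Consider the mean number of stationary points within $\eta$ of $(c,E,\ell)$. Its upper and lower exponential rates both converge, as $\eta\to0$, to*

$$
\Sigma=\alpha\,\mathsf h\Big(\frac c\alpha\Big)+(\alpha-c)\log P_\kappa-\frac c2(\kappa^2+\log2\pi)+\frac{1-\log2E}2+E-\mu+U_c(\mu)+\mathcal V, \tag{27}
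$$

$$
\mathcal V=\min_{\zeta_2\ge0,\ \zeta_1}\Big[\zeta_2E+\zeta_1\ell+c\log\int_0^\infty e^{-\zeta_2z^2/2-\zeta_1z}dz\Big]. \tag{28}
$$

*If $Ec<\ell^2$, the minimum is a stationary point with $\zeta_2>0$. If $Ec>\ell^2$, the bracket has no stationary point where the integral converges, and $\mathcal V=c+c\log(\ell/c)$. In that case the violations at the dominant points are exponentially distributed, and an energy density $E-\ell^2/c$ is carried by a vanishing fraction of the patterns.*

*Proof.* Fix the set of $n$ violated patterns, and let $\Xi$ be the matrix with these patterns as rows. Let $\mathsf P$ project onto $\boldsymbol x^\perp$. The stationary points are the zeros, with $\boldsymbol z\in(0,\infty)^n$, of the nondegenerate Gaussian field

$$
(\boldsymbol x,\boldsymbol z)\mapsto\big(\Xi\boldsymbol x+\boldsymbol z-\kappa\boldsymbol 1,\ \mathsf P\,\Xi^T\boldsymbol z\big)
$$

at which the other constraints are satisfied. Each of the other constraints holds independently with probability $P_\kappa$.

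The two components of this field are independent. At a zero, its Jacobian determinant is $\pm\det(\mathsf W-N\mu)$, where $\mathsf W=\mathsf P\Xi^T\Xi\mathsf P$ acts on $\boldsymbol x^\perp$. Given $\mathsf P\Xi^T\boldsymbol z=0$, the matrix $\mathsf W$ is Wishart with $n-1$ degrees of freedom. The Kac–Rice formula gives the contribution

$$
\binom{\alpha N}{n}P_\kappa^{\alpha N-n}\,|\mathbb S^{N-1}|\int d\boldsymbol z\;\frac{e^{-|\boldsymbol z-\kappa\boldsymbol 1|^2/2}}{(2\pi)^{n/2}}\;\frac{\mathbb E|\det(\mathsf W-N\mu)|}{(2\pi|\boldsymbol z|^2)^{(N-1)/2}} . \tag{29}
$$

The integrand depends on $\boldsymbol z$ only through $E$ and $\ell$. By Stirling's formula, (27) follows once we show that $\det(\mathsf W/N-\mu)$ contributes $U_c(\mu)$ and that the volume in $\boldsymbol z$ contributes $\mathcal V$.

For an upper bound on the determinant, replace $\mu$ by $\mu+i\epsilon$. Its logarithm is then a Lipschitz function of the Gaussian entries, with a constant independent of $N$. Concentration and the Marchenko–Pastur law give the rate $\int\log|t-\mu-i\epsilon|\,d\mathrm{MP}_c$, which tends to $U_c(\mu)$.

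For a lower bound, take $\boldsymbol z$ in a smaller window and average over dilations $\boldsymbol z\to r\boldsymbol z$, with $r$ in a short interval $[1,1+\eta']$. These stay in the original window and do not decrease volume. Since $\mu$ increases strictly with $r$, the average of $\log|t-\mu(r\boldsymbol z)|$ over $r$ is continuous in $t$. Jensen's inequality and the Marchenko–Pastur law give the corresponding average of $U_c$. This tends to $U_c(\mu)$, since $U_c$ is continuous at $\mu>0$.

The bracket in (28) is strictly convex. It is coercive because $\ell>0$ and $\ell^2<2Ec$. On the boundary $\zeta_2=0$ it is minimized at $\zeta_1=c/\ell$, where its derivative in $\zeta_2$ equals $E-\ell^2/c$. This point is therefore the minimum exactly when $Ec\ge\ell^2$, and it is not stationary when $Ec>\ell^2$. When $Ec<\ell^2$, the minimum is interior, and the density in (28) has moments $\ell/c$ and $2E/c$.

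The exponential Chebyshev inequality bounds the volume rate by $\mathcal V$. If $Ec\le\ell^2$, independent sampling from the optimal density attains this bound. If $Ec>\ell^2$, sample $n-1$ coordinates from the exponential law and place the last in a unit interval near $\sqrt{2N(E-\ell^2/c)}$. The last coordinate supplies the missing energy and changes neither $\ell$ nor the rate, so the bound is again attained.

In this second case, Sanov's theorem for independent exponential variables shows that configurations with any other empirical law have exponentially smaller volume. The exponential law accounts for an energy density of only $\ell^2/c$. The remainder lies in violations larger than any fixed bound. ∎

The mechanism in the last step is the known condensation on the intersection of a simplex and a sphere [19, 20].

The perceptron action of [1] contains the integral in (28). In the notation used there,

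$$
\zeta_2=\beta+2\omega-Q_\Theta+(1-Q_\Phi)^2,\qquad\zeta_1=|\kappa|(1-Q_\Phi+\omega),
$$

and $c/\alpha$ is the relative weight of the violated patterns. Its Legendre conditions in $\beta$ and $\omega$ require the bracket in (28) to be stationary. They cannot describe points with $Ec>\ell^2$.

The breakdown reported in [1] occurs when $\zeta_2$ passes through zero, and it was attributed there to the method rather than the model. By Theorem 2, $\zeta_2=0$ is the boundary of a condensed phase of the annealed count. The correct prescription beyond it is to hold $\zeta_2$ at zero.

At fixed $c$ and $\ell$, we have $\partial_E^2\mathcal V=0$ in the condensed phase. From the other side, $\partial_E^2\mathcal V\to-c^3/\ell^4$, as follows by inverting the covariance matrix of $(z,z^2/2)$ under the exponential law. The transition is thus of second order, and the condensed branch is not an analytic continuation of the other.

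Condensation cannot be avoided by optimizing over $c$. Marginal minima have $1<c\le\alpha$ and $\mu=(\sqrt c-1)^2$, so $|\kappa|\ell\le(\sqrt\alpha-1)^2-2E$. All of them are condensed when

$$
0<(\sqrt\alpha-1)^2-2E<|\kappa|\sqrt E . \tag{30}
$$

This is a nonempty interval of energies for every $\alpha>1$ and $\kappa<0$.

Condensed marginal points can also have positive annealed complexity. Take $\alpha=1/(1-P_\kappa)$, $c=4$ and $\mu=1$, fix $E<\frac12$, and let $\kappa\to-\infty$. Then $\ell\to0$, so these points are condensed. The terms in $\kappa^2$ and $\log|\kappa|$ cancel in (27). The limit is $-\frac12\log2E+O(1)$ as $E\to0$, which is positive for small $E$.

## 4 Conclusions

For Gaussian fields with single-site confinement, minimal supersymmetry breaking gives the exact annealed complexity. Nonreciprocity changes the prescription in two ways. The parameters $\Pi$ and $\Phi$ couple through the reciprocal correlations $T$, and $\Psi$ splits into two parameters coupled through the variances $S$. Every stable real saddle point is a lower bound on the complexity, and the best one is exact. In the perceptron, where the single-site variables are unbounded, the extremum can instead lie on the boundary of the domain of the action.

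Our results concern mean counts at exponential order. By Markov's inequality they bound typical counts from above, but we do not determine the quenched complexity or the prefactor. Theorem 1 does not cover purely antisymmetric couplings, or the neighborhood of the origin in models without input. Counting only the dynamically stable equilibria would require control of the edge of the Jacobian's spectrum, for which [6] gives a prediction.

## Appendix A: The Dyson equation

We prove Lemma 2. The argument for uniqueness is a quantitative version of the contraction principle of Helton, Rashid Far and Speicher [21].

**Uniqueness and stability.** Write $d=u_s'(x)$, and introduce

$$
X_s=\begin{pmatrix}p_s&-w_s\\w_s&m_s\end{pmatrix},\qquad
\mathsf G_s=\left[X_s+\begin{pmatrix}0&d\\-d&0\end{pmatrix}\right]^{-1}=\frac1{\Delta_s}\begin{pmatrix}m_s&w_s-d\\d-w_s&p_s\end{pmatrix}.
$$

Let $(y,y')$ be a centered Gaussian pair with variances $S_{st}$ and $S_{ts}$ and covariance $T_{st}$. Set $\mathsf J_{st}=\begin{pmatrix}0&-y\\y'&0\end{pmatrix}$. Equations (10) and (19) read $X=\mathcal TX$, where

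$$
(\mathcal TX)_s=\begin{pmatrix}e_s^+&-a_s\\a_s&e_s^-\end{pmatrix}+\sum_t\big\langle\mathbb E\,\mathsf J_{st}\mathsf G_t\mathsf J_{st}^T\big\rangle_t .
$$

If $p\ge e^+$ and $m\ge e^-$, then $\|\mathsf G_s\|\le1/\min e^\pm$. Hence $\mathcal T$ maps all such $X$ into a compact invariant set, and it is Lipschitz there.

Write $M^{\rm sym}$ for the symmetric part of a matrix $M$, and define

$$
\varrho(X,X')=\max_s\big\|(X_s^{\rm sym})^{-1/2}(X_s-X_s')(X_s'^{\,\rm sym})^{-1/2}\big\| .
$$

We have $\mathsf G-\mathsf G'=\mathsf G(X'-X)\mathsf G'$ and $\mathsf G^{\rm sym}=\mathsf GX^{\rm sym}\mathsf G^T=\mathsf G^TX^{\rm sym}\mathsf G$. For vectors $\boldsymbol r,\boldsymbol r'\in\mathbb R^2$, these identities imply

$$
|\boldsymbol r\cdot(\mathsf G-\mathsf G')\boldsymbol r'|\le\varrho(X,X')\,(\boldsymbol r\cdot\mathsf G^{\rm sym}\boldsymbol r)^{1/2}(\boldsymbol r'\cdot\mathsf G'^{\,\rm sym}\boldsymbol r')^{1/2}.
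$$

Apply this to $\mathsf J_{st}^T\boldsymbol r$ and $\mathsf J_{st}^T\boldsymbol r'$, then average, sum over $t$, and use Cauchy–Schwarz. The quadratic forms that appear on the right are those of

$$
(\mathcal TX)_s^{\rm sym}-\operatorname{diag}(e_s^+,e_s^-)\preceq(1-c)(\mathcal TX)_s^{\rm sym}
$$

and of its primed analogue. Therefore $\varrho(\mathcal TX,\mathcal TX')\le(1-c)\varrho(X,X')$.

On the invariant set, $\varrho$ is comparable to the Euclidean distance, so some iterate of $\mathcal T$ is a strict contraction. There is thus a unique fixed point $X_*$, and

$$
|X-X_*|\le C\,|X-\mathcal TX| . \tag{31}
$$

The constant is uniform in $\nu$ and locally uniform in the parameters.

The entries of $\mathsf G_s$ are bounded continuous functions of $d$. By (31), $X_*$ is weakly continuous in $\nu$, and Lipschitz in the parameters and along segments in $\nu$. The function $\log[\Delta_s/(1+d^2)]$ is also bounded and continuous. Equation (10) makes (20) stationary in $\Phi$ and $\Psi^\pm$, so their variations do not contribute to its derivatives. In particular $\partial\Lambda/\partial e_s^\pm=\Psi_s^\pm/2\ge0$. This proves (i).

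**The determinant.** Put $A'=A-R$, and let $\mathcal G$ be the inverse of $\begin{pmatrix}\epsilon&A'\\-A'^T&\epsilon\end{pmatrix}$, arranged in $2\times2$ blocks $\mathcal G_{ij}$. Then $\|\mathcal G\|\le1/\epsilon$. Each $\mathcal G_{ii}$ has positive diagonal entries and opposite off-diagonal entries. Define $\Phi$ and $\Psi^\pm$ by

$$
\frac1N\sum_{s(i)=s}\mathbb E\mathcal G_{ii}=\begin{pmatrix}\Psi_s^+&-\Phi_s\\\Phi_s&\Psi_s^-\end{pmatrix},
$$

and define $X$ by (19), with $a=\gamma$ and $e^\pm=\epsilon$.

Take the $(i,i)$ block of the equation defining $\mathcal G$, and integrate by parts in $J$. One Gaussian pairing produces the partial traces of $\mathcal G$, multiplied by $\mathcal G_{ii}$. By the Gaussian Poincaré inequality, these traces have variance $O(N^{-2})$. The other pairing is bounded by $CN^{-1}\sum_j\|\mathcal G_{ji}\|^2=O(1/N)$. Consequently

$$
\mathbb E\mathcal G_{ii}=\mathsf G_{s(i)}\big|_{d=u'_{s(i)}(x_i)}+O(1/N).
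$$

The error is uniform in the diagonal entries and locally uniform in $\epsilon>0$. Thus $X=\mathcal TX+O(1/N)$, and (31) gives $X=X_*+O(1/N)$. It follows that

$$
\frac{\partial}{\partial\epsilon}\frac1N\mathbb E\log\det\nolimits_\epsilon A'=\frac1{2N}\mathbb E\operatorname{Tr}\mathcal G=\frac12\sum_s(\Psi_s^++\Psi_s^-)=\frac{\partial\Lambda_\epsilon}{\partial\epsilon}+O(1/N).
$$

The gradient of $\log\det_\epsilon A'$ with respect to $A'$ has operator norm at most $1/2\epsilon$, and $\mathbb E\|J\|\le C$. Also $\Phi,\Psi^\pm=O(1/\epsilon)$. For large $\epsilon$, both $N^{-1}\mathbb E\log\det_\epsilon A'$ and $Y/N$ therefore equal

$$
\frac12\sum_s\big\langle\log[(u_s'-\gamma_s)^2+\epsilon^2]\big\rangle_s+O(1/\epsilon),
$$

uniformly in $N$ and $\boldsymbol x$. Integrating down from a large value of $\epsilon$ gives the mean stated in (ii).

Finally, the same gradient has Frobenius norm at most $\sqrt N/2\epsilon$. The matrix $J$ is the image of a standard Gaussian vector under a linear map of norm $O(N^{-1/2})$. Gaussian concentration gives the tails stated in (ii). ∎
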